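# A short proof of the vertex model theorem for supersymmetric LLT polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitlin and Keating proved that Lam's super ribbon functions are, up to a power of $t$, the partition functions of a Yang–Baxter integrable vertex model. We give a short proof for the same model and the same $R$-matrices. All three Yang–Baxter equations reduce, one colour at a time, to the recurrence of the $t$-Pochhammer symbol. The comparison with spin is a telescoping sum. The proof uses no fusion, limits or computer verification. We also derive their other two main theorems: the Cauchy identity and the list of properties that includes factorization.

## 1. The theorem and earlier proofs

### The model

Fix $k\ge1$ and put $q=t^{1/2}$. For $A,B\in\mathbb Z^k$ set
$$|A|=\sum_i A_i,\qquad \varphi(A,B)=\sum_{i<j}A_iB_j .$$
The indices $1,\dots,k$ are called *colours*. Vector inequalities are coordinatewise, and $0,1$ also denote constant vectors. Write $(z;t)_h=\prod_{l=0}^{h-1}(1-zt^l)$.

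A vertex has labels $(I,J,K,L)$, each in $\{0,1\}^k$, on its bottom, left, top and right edges. Each weight below is zero unless $I+J=K+L$ and the stated support condition holds. With $z=x/y$,
$$
\begin{aligned}
\mathsf H_x&=x^{|L|}\,t^{\varphi(L,I+J)} &&\text{if } I+J\le 1 \quad\text{(white)},\\
\mathsf V_x&=x^{|L|}\,t^{\varphi(L,I-L)} &&\text{if } L\le I \quad\text{(purple)},\\
R'&=z^{|L|}\,t^{\varphi(L,I+J)}\big/(-z;t)_{|I+J|} &&\text{if } I+J\le 1,\\
R''&=z^{|L|}\,t^{\varphi(L,I-L)}\,(z;t)_{|I-L|} &&\text{if } L\le I,\\
R&=z^{-|K|}\,t^{-\varphi(K,J-K)}\,(z^{-1};t^{-1})_{|J-K|} &&\text{if } K\le J.
\end{aligned}
$$
These are the weights $L,L',R',R'',R$ of [GK, §3]. To match $R$, use $(z^{-1};t^{-1})_h=(-z)^{-h}t^{-\binom h2}(z;t)_h$.

Let $\lambda,\mu$ be partitions with $\ell$ parts, zeros allowed. The *beads* of $\lambda$ occupy the sites $\lambda_j+\ell-j$. The site $kc+i-1$ has *column* $c$ and *colour* $i$. The beads of colour $i$ encode the $i$-th component of the $k$-quotient $\boldsymbol\lambda$. Let $\lambda[c]\in\{0,1\}^k$ record the beads in column $c$, and put
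$$\operatorname{inv}\lambda=\sum_{c>c'}\varphi(\lambda[c],\lambda[c']).$$

Take a grid wide enough to contain all beads. From the bottom, it has $n$ white rows with parameters $X=(x_1,\dots,x_n)$ and then $m$ purple rows with parameters $Y=(y_1,\dots,y_m)$. The bottom labels are $\mu[c]$, the top labels are $\lambda[c]$, and the side labels are $0$. Let $\mathcal L_{\lambda/\mu}(X;Y;t)$ be the sum, over interior labels, of the product of the vertex weights. This is the function $\mathcal L^S_{\boldsymbol\lambda/\boldsymbol\mu}$ of [GK], with boundaries read from the Maya diagrams as in their §5.

### Ribbons

Diagrams are drawn in French notation. A *ribbon* is a connected skew shape with $k$ cells and no $2\times2$ square. Its *head* is its south-east end, its *tail* is its north-west end, and its *spin* is its number of rows minus one.

A ribbon tiling of a skew shape is a *horizontal strip* if no cell of the shape lies directly below a head. It is a *vertical strip* if no cell of the shape lies directly left of a tail.

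A *super ribbon tableau* of shape $\lambda/\mu$ is a chain of $n$ horizontal and then $m$ vertical strips leading from $\mu$ to $\lambda$. Assign the variables $x_1,\dots,x_n,y_1,\dots,y_m$ to the strips in order. Each ribbon has weight $q^{\mathrm{spin}}$ times the variable of its strip. Summing the products of these weights over all tableaux gives Lam's function $\mathcal G_{\lambda/\mu}(X;Y;q)$ [La1].

**Theorem 1** ([GK, Theorem 1.2]).

**(a)** *Let $(\mathcal R,F,G)$ be $(R',\mathsf H,\mathsf V)$, $(R'',\mathsf V,\mathsf V)$ or $(R,\mathsf H,\mathsf H)$. For all boundary labels,*
$$
\begin{aligned}
&\sum_{I_2,J_2,K_2}\mathcal R(I_1,J_1,I_2,J_2)\,F_x(K_1,J_2,K_2,J_3)\,G_y(K_2,I_2,K_3,I_3)\\
={}&\sum_{I_2,J_2,K_2}G_y(K_1,I_1,K_2,I_2)\,F_x(K_2,J_1,K_3,J_2)\,\mathcal R(I_2,J_2,I_3,J_3).
\end{aligned}\tag{1}
$$

**(b)** *We have $\mathcal L_{\lambda/\mu}(X;Y;t)=t^{\square}\,\mathcal G_{\lambda/\mu}(X;Y;t^{1/2})$, where $\square=\tfrac12(\operatorname{inv}\lambda-\operatorname{inv}\mu)$.*

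### Earlier proofs

Gitlin and Keating obtain (a) as limits of the Yang–Baxter equation for the fused weights of Aggarwal, Borodin and Wheeler [ABW]. The white–white case was first proved by Corteel, Gitlin, Keating and Meza [CGKM], by an induction on colours that they describe as "deceptively cumbersome". Curran, Frechette, Yost-Wolff, Zhang and Zhang [CFYZZ] independently built a related model weighted directly by spin. They reduce its Yang–Baxter equations to systems of identities indexed by boundary conditions.

For (b), [GK] extends the Littlewood quotient map to super tableaux and classifies five kinds of slices for each kind of strip. It then shows that the discrepancy in the power of $t$ is constant by a corner-flipping argument checked by computer. For ordinary LLT polynomials, such comparisons appear in [HHLRU, Lemma 5.2.2] and [ABW]. The statistic $\operatorname{inv}$ already occurs in [ABW] and in the Cauchy identities of [CGKM, GK].

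### What is new

The statements proved here are known. The contribution is the proof, which has two new steps.

1. With the right choice of summation variable, the two sides of (1) have the *same monomial weights*. All three equations then become one identity, Lemma 2, whose proof has a single nontrivial case.
2. The discrepancy in (b) is summed directly, by one calculation for both kinds of row. This removes the slices and the corner flips.

Sections 2 and 3 contain the whole proof. The only fact quoted there is the textbook description of a ribbon as a bead move. Treating colours one at a time is in the spirit of [CGKM] and of the monochrome vertices of [BBBG]. Section 4 derives Theorems 1.1 and 1.3 of [GK].

## 2. The Yang–Baxter equations

Let $\varepsilon\in\{0,1\}$. Put $f(h)=1/(-z;t)_h$ if $\varepsilon=0$, and $f(h)=(z;t)_h$ if $\varepsilon=1$. In both cases
$$f(h+1)+zt^h f(h+1-\varepsilon)=f(h).\tag{2}$$

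**Lemma 2.** *Let $A,B,\alpha,\beta\in\{0,1\}^k$ satisfy $A+\alpha=B+\beta$. For $U\in\{0,1\}^k$ put $E(U)=\varphi(U,A-\varepsilon U)+\varphi(B,U)$. Then*
$$
\sum_{\substack{0\le U\le A\\ B\le \alpha+U\le 1}} z^{|U|}t^{E(U)}f(|A-\varepsilon U|)
=\sum_{\substack{0\le U\le B\\ A\le \beta+U\le 1}} z^{|U|}t^{E(U)}f(|B-\varepsilon U|).
$$

*Proof.* For $0\le i\le k$, let $S_i$ be the sum of
$$z^{|U|}t^{E(U)}\,f\Big(\sum_{j\le i}(B_j-\varepsilon U_j)+\sum_{j>i}(A_j-\varepsilon U_j)\Big)$$
over those $U$ that satisfy the right-hand conditions in colours $\le i$ and the left-hand conditions in colours $>i$. The two sides are $S_0$ and $S_k$. We show that $S_{i-1}=S_i$.

Fix $U_j$ for $j\ne i$, and put
$$h=\sum_{j<i}(B_j-\varepsilon U_j)+\sum_{j>i}(A_j-\varepsilon U_j).$$
Raising $U_i$ from $0$ to $1$ multiplies $z^{|U|}t^{E(U)}$ by exactly $zt^h$.

If $A_i=B_i$, then $\alpha_i=\beta_i$ and the two sums have the same terms. If $(A_i,B_i)=(1,0)$, then $(\alpha_i,\beta_i)=(0,1)$. Now $S_{i-1}$ allows $U_i=0,1$, while $S_i$ allows exactly $U_i=0$, and the required equality is (2). The case $(0,1)$ is the same with the sides exchanged. ∎

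**Proof of Theorem 1(a).** Put $P=I_1+J_1$ and $Q=I_3+J_3$. Both sides vanish unless $K_1+P=K_3+Q$. Call this vector $N$. Conservation gives
$$
\begin{aligned}
\text{left:}\quad& I_2+J_2=P,& K_2&=K_1+J_2-J_3,\\
\text{right:}\quad& I_2+J_2=Q,& K_2&=K_3+J_2-J_1.
\end{aligned}
$$
So each side is a sum over one vector $U$. Make the following substitutions, all of which satisfy $A+\alpha=B+\beta$.

| Case | $U$ | $A$ | $B$ | $\alpha$ | $\beta$ | $\varepsilon$ |
|---|---|---|---|---|---|---|
| $R'$ | $J_2$ | $P$ | $Q$ | $K_1$ | $K_3$ | $0$ |
| $R''$ | $J_2$ | $I_1$ | $I_3$ | $K_1-J_3$ | $K_3-J_1$ | $1$ |
| $R$ | $I_2$ | $J_1$ | $J_3$ | $1-N+J_3$ | $1-N+J_1$ | $1$ |

*Ranges.* The support conditions of the three vertices, in the order of (1), are as follows.

| Case | Left | Right |
|---|---|---|
| $R'$ | $A\le1,\ \ \alpha+U\le1,\ \ B\le\alpha+U$ | $A\le\beta+U,\ \ \beta+U\le1,\ \ B\le1$ |
| $R''$ | $U\le A,\ \ \alpha\ge0,\ \ B\le\alpha+U$ | $A\le\beta+U,\ \ \beta\ge0,\ \ U\le B$ |
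| $R$ | $U\le A,\ \ B\le\alpha+U,\ \ \alpha\ge0$ | $\beta\ge0,\ \ A\le\beta+U,\ \ U\le B$ |

The interior labels must also lie in $\{0,1\}^k$. This adds only $U\ge0$ and one further condition: $I_2\ge0$, $K_2\le1$ or $K_2\ge0$, in the three cases respectively. In every case the ranges are therefore
$$
\begin{aligned}
\text{left:}\quad&0\le U\le A\le1,&&\alpha\ge0,&&B\le\alpha+U\le1,\\
\text{right:}\quad&0\le U\le B\le1,&&\beta\ge0,&&A\le\beta+U\le1.
\end{aligned}
$$
We always have $A,B\ge0$ and $\alpha,\beta\le1$. If the left range is nonempty, then also $B\le1$ and $\beta=\alpha+A-B\ge0$. The right range is symmetric. So either both sides vanish, or $A,B,\alpha,\beta\in\{0,1\}^k$ and the ranges are those of Lemma 2.

*Powers of $t$.* In each display below, the first two expressions are the exponents on the left and right of (1), vertex by vertex. Both equal the third by bilinearity and $A+\alpha=B+\beta$.

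For $R'$, where $I_3+J_3=B$:
$$
\begin{aligned}
&\varphi(U,A)+\varphi(J_3,\alpha+U)+\varphi(I_3,\alpha+U-B)\\
={}&\varphi(B-U,\alpha+U-B)+\varphi(U,\beta+U)+\varphi(J_3,B)\\
={}&E(U)+\varphi(B,\alpha)-\varphi(I_3,B).
\end{aligned}
$$
For $R''$:
$$
\begin{aligned}
&\varphi(U,A-U)+\varphi(J_3,\alpha)+\varphi(B,\alpha+U-B)\\
={}&\varphi(J_3+B-U,\alpha+U-B)+\varphi(U,\beta)+\varphi(J_3,B-U)\\
={}&E(U)+\varphi(J_3,\alpha)+\varphi(B,\alpha-B).
\end{aligned}
$$
For $R$:
$$
\begin{aligned}
&-\varphi(U,A-U)+\varphi(B,N-U)+\varphi(I_3,N-B)\\
={}&\varphi(U,N-A)+\varphi(I_3+B-U,N-U)-\varphi(I_3,B-U)\\
={}&-E(U)+\varphi(B,N)+\varphi(I_3,N-B).
\end{aligned}
$$

*Other factors.* On both sides, the monomial in $x,y$ is $x^{|J_3|}y^{|I_3|}z^{|U|}$. The Pochhammer factor is $f(|A-\varepsilon U|)$ on the left and $f(|B-\varepsilon U|)$ on the right. For $R$, these statements hold with $(z,t)$ replaced by $(z^{-1},t^{-1})$.

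After a common monomial is cancelled, (1) is thus Lemma 2, with $z$ and $t$ inverted in the case of $R$. ∎

## 3. The partition function

Say that the cell in row $i$ and column $j$ lies on *diagonal* $j-i+\ell$. Adding a ribbon to a partition amounts to moving a bead from a site $s$ to an empty site $s+k$; see [Mac, I.1, Example 8]. Call this the *move at $s$*. The ribbon has one cell on each of the diagonals $s+1,\dots,s+k$, ending with its head. Its spin is the number of beads strictly between $s$ and $s+k$.

The next lemma is well known [La2, §2]. We include a proof for completeness.

**Lemma 3.** *Horizontal strips of shape $\lambda/\mu$ correspond bijectively to sequences of moves from $\mu$ to $\lambda$ at increasing sites. Vertical strips correspond to sequences at decreasing sites.*

*Proof.* Suppose the sites increase. A cell below the head added at $s$ was present before that move. It lies on diagonal $s+k+1$, which no earlier ribbon reaches, so it belongs to $\mu$.

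Conversely, in a horizontal strip each head is the lowest cell of the strip on its diagonal, so the heads lie on distinct diagonals. Disjoint ribbons cannot cross. Hence a ribbon that lies above another on some diagonal ends on a later diagonal than the other.

Let $S\ne T$ be ribbons with cells $v\in S$ and $u\in T$. If $v$ is directly above $u$, then $v$ is not a head, so $S$ continues rightward and lies above $T$ on the diagonal of $u$. If $v$ is directly right of $u$, then either $u$ is the head of $T$, or $T$ continues downward and lies below $S$ on the diagonal of $v$. In every case $S$ ends later than $T$. So adding the ribbons in the order of their heads gives a partition at each step.

Conjugation gives the statement for vertical strips. ∎

**Proof of Theorem 1(b).** Both functions are sums over chains of partitions, and $\square$ is additive along a chain. It therefore suffices to treat one row, with parameter $x$.

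Write $I_r,J_r,K_r,L_r$ for the entries of the four labels at site $r$, so that $J_r=L_{r-k}$. Put
$$M=I+J=K+L\ \ \text{(white row)},\qquad M=I-L=K-J\ \ \text{(purple row)}.$$
In both cases the support condition is $M\in\{0,1\}^k$, and the vertex weight is $x^{|L|}t^{\varphi(L,M)}$.

Starting from $\mu$, make the moves at the sites $s$ with $L_s=1$. Use increasing order for a white row and decreasing order for a purple row. Site $r$ gains $J_r$ beads from the move at $r-k$ and loses $L_r$ beads to the move at $r$. Its occupancy is thus successively $I_r$, $M_r$, $K_r$. The moves are therefore legal exactly when the support conditions hold. By Lemma 3, states of the row correspond bijectively to strips, and the powers of $x$ agree.

When the move at $s$ is made, each site $r$ with $s<r<s+k$ has occupancy $M_r$, because $r-k<s<r$. Such a site is either in the column of $s$ with a larger colour, or in the next column with a smaller colour. The total spin is therefore
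$$\operatorname{spin}=\sum_{s<r<s+k}L_sM_r=\sum_{\text{vertices}}\big(\varphi(L,M)+\varphi(M,J)\big).\tag{3}$$

The exponent of $t$ in the row weight is $e=\sum\varphi(L,M)$. Hence
$$2e-\operatorname{spin}=\sum\big(\varphi(L,M)-\varphi(M,J)\big)=\sum\big(\varphi(L,K)-\varphi(I,J)\big).$$
In a purple row the last two summands are equal. In a white row they differ by $\varphi(L,L)-\varphi(J,J)$, which telescopes to zero along the row.

At the vertex in column $c$ we have $I=\mu[c]$ and $K=\lambda[c]$. Conservation gives
$$L=\sum_{c'>c}(\lambda[c']-\mu[c']),\qquad J=\sum_{c'<c}(\mu[c']-\lambda[c']).$$
Substituting,
$$
\begin{aligned}
2e-\operatorname{spin}
&=\sum_{c>c'}\Big(\varphi(\lambda[c]-\mu[c],\lambda[c'])-\varphi(\mu[c],\mu[c']-\lambda[c'])\Big)\\
&=\operatorname{inv}\lambda-\operatorname{inv}\mu .
\end{aligned}
$$
Thus $t^e=t^\square q^{\operatorname{spin}}$. ∎

This completes the proof of Theorem 1. The argument applies to any interleaving of white and purple rows, and so to any of the orders on the alphabet allowed in [GK].

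For example, take $k=3$, $\lambda=(8,7,3)$ and $\mu=(0,0,0)$. The beads of $\lambda$ of colours $1,2,3$ lie in columns $1,3,2$. So $\square=\tfrac12$, as found in [GK, Appendix D].

## 4. The other two theorems of Gitlin and Keating

Identify a $k$-tuple of partitions, each with $p$ parts, with the partition whose beads of colour $i$ lie in the columns $\lambda^{(i)}_j+p-j$. Increasing $p$ adds full columns on the left. This changes neither $\mathcal L$ nor
$$d(\lambda,\mu)=\operatorname{inv}\mu-\operatorname{inv}\lambda,$$
which is the exponent used in [GK, §6].

For the operator arguments, give each partition infinitely many beads, at the sites $\lambda_j-j$. Following [La2], let $u_s$ make the move at $s$ and multiply by $q^{\mathrm{spin}}$, or give $0$ if the move is illegal. By Lemma 3, horizontal and vertical strips are added by the formal power series
$$H(x)=\cdots(1+xu_1)(1+xu_0)\cdots,\qquad V(y)=\cdots(1+yu_0)(1+yu_1)\cdots.$$
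So $\mathcal G_{\lambda/\mu}$ is the $(\lambda,\mu)$ entry of $\Gamma(X,Y)=V(y_m)\cdots V(y_1)H(x_n)\cdots H(x_1)$. Since $u_s^2=0$,
$$V(-x)=H(x)^{-1}.\tag{4}$$

### The Cauchy identity

**Theorem 4** ([GK, Theorem 1.3]). *For finite sets of variables $X,Y,W,Z$,*
$$\sum_\lambda t^{d(\mu,\lambda)}\mathcal L_{\nu/\lambda}(X;Y)\,\mathcal L_{\mu/\lambda}(W;Z)
=\Omega\sum_\lambda t^{d(\lambda,\nu)}\mathcal L_{\lambda/\mu}(X;Y)\,\mathcal L_{\lambda/\nu}(W;Z),$$
*where*
$$\Omega=\frac{\prod_{x,w}(xw;t)_k\ \prod_{y,z}(yz;t)_k}{\prod_{y,w}(-yw;t)_k\ \prod_{x,z}(-xz;t)_k}.$$

*Proof.* Let $*$ denote transposition. It suffices to prove
$$H(w)^*\,V(y)=(-wy;t)_k\;V(y)\,H(w)^*.\tag{5}$$
Indeed, inverting either or both operators by (4) gives three further relations. Together the four give $\Gamma(X,Y)\Gamma(W,Z)^*=\Omega\,\Gamma(W,Z)^*\Gamma(X,Y)$. Take the $(\nu,\mu)$ entry, multiply by $q^{\operatorname{inv}\nu-\operatorname{inv}\mu}$, and apply Theorem 1(b).

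Relation (5) is known [La1, La2, vL]. As in the last two references, we scan the sites in order. For this proof, $\mu_s$ and $\nu_s$ denote occupancies. Put
$$\hat a_s=a_{s-k},\qquad [a,b]=\sum_{s<r<s+k}a_sb_r,$$
so that $[a,\hat b]=[b,a]$.

Consider the $(\nu,\mu)$ entries of the two operator products in (5). Let $a$ and $b$ be the indicator sequences of the moves in the vertical and horizontal strip. In either order, $\delta=a-b$ is a finitely supported solution of $\delta-\hat\delta=\mu-\nu$. If there is no such solution, both entries vanish. Otherwise it is unique, and we put $\pi=\mu-\delta=\nu-\hat\delta$.

On the left, the sequences $M$ of the vertical and horizontal strips are $\pi-b$ and $\pi+\hat a$. On the right they are $\pi-\hat b$ and $\pi+a$. By (3), the total spin is $[a+b,\pi]$ on both sides. Besides $a-b=\delta$, the conditions are
$$
\begin{aligned}
\text{left:}\quad&0\le b_s\le\pi_s,&&0\le a_s\le1-\pi_{s+k},\\
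\text{right:}\quad&0\le b_s\le\pi_{s+k},&&0\le a_s\le1-\pi_s.
\end{aligned}
$$
The intermediate partition imposes nothing more, because its occupancies lie between the two sequences $M$. Both entries vanish unless $0\le\pi\le1$, so assume this.

Each entry is now a product over $s$ of local sums of $y^{a_s}w^{b_s}q^{(a_s+b_s)h_s}$, where $h_s=\sum_{s<r<s+k}\pi_r$.

- If $\pi_s=\pi_{s+k}$, the two local sums agree. They equal $1$ for large $|s|$.
- If $(\pi_s,\pi_{s+k})=(1,0)$, then $\delta_s=\mu_s-1=\nu_{s+k}$ forces $\delta_s=0$. The sums are $1+wyt^{h_s}$ on the left and $1$ on the right.
- If $(\pi_s,\pi_{s+k})=(0,1)$, the same holds with the sides exchanged.

Put $N_s=\pi_s+\dots+\pi_{s+k-1}$. In each case the left sum is the right sum times $(-wy;t)_{N_s}/(-wy;t)_{N_{s+1}}$. Since $N_s=k$ far to the left and $N_s=0$ far to the right, these factors multiply to $(-wy;t)_k$. ∎

### Supersymmetry and factorization

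Write $\mathcal L_\tau(X;t)=\mathcal L_{\tau/\varnothing}(X;\varnothing;t)$. By [CGKM, Theorem 3.4], this all-white partition function is the coinversion LLT polynomial. For a tuple $\eta$, let $|\eta|$ be its total size, and let $\eta'$ be the reversed tuple of conjugates. It corresponds to the conjugate partition.

Conjugation exchanges the two kinds of strip and replaces each spin $\sigma$ by $k-1-\sigma$. Theorem 1(b) therefore gives
$$
\begin{gathered}
\mathcal L_\eta(\varnothing;Y;t)=t^{g(\eta)}\mathcal L_{\eta'}(Y;t^{-1}),\\
2g(\eta)=(k-1)|\eta|-d(\eta,\varnothing)-d(\eta',\varnothing).
\end{gathered}\tag{6}
$$
The first equation, for large $m$, identifies $g$ with the function of that name in [GK].

**Theorem 5** ([GK, Theorem 1.1]). *The polynomial $\mathcal L_{\lambda/\mu}(X;Y;t)$ is symmetric in $X$ and in $Y$, and homogeneous of degree $|\boldsymbol\lambda|-|\boldsymbol\mu|$. Setting a variable to $0$ deletes it, and setting $y_m=-x_n$ deletes both. If*
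$$\lambda^{(i)}=(m+\tau^{(i)}_1,\dots,m+\tau^{(i)}_n,\eta^{(i)}_1,\eta^{(i)}_2,\dots)$$
*for tuples of partitions $\tau,\eta$ and all $i$, then*
$$\mathcal L_\lambda(X;Y;t)=\mathcal L_\tau(X;t)\;t^{g(\eta)}\mathcal L_{\eta'}(Y;t^{-1})\prod_{l=0}^{k-1}\prod_{i=1}^n\prod_{j=1}^m(t^lx_i+y_j).$$

*Proof.* Attach an empty $\mathcal R$-vertex, of weight $1$, to the left of two adjacent rows. Push it through by (1) and remove it on the right. This standard "train argument" shows that rows commute, which gives symmetry. Cancellation then follows from (4). Homogeneity and the specialization to $0$ are clear for $\mathcal G$.

For the factorization, view each colour as a family of non-crossing paths, numbered from the right.

*Step 1: removing $\eta$, as in [GK].* Shift columns so that path $j$ starts in column $-j$. The condition $I+J\le1$ shows inductively that path $j$ does not move in the first $j-1$ white rows. In a purple row, a path moves at most one column.

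After $r$ purple rows, the paths with $j>n$ are therefore in columns $<r-n$. The other paths must finish in columns $\ge m-n$, so they are in columns $\ge r-n$. These bounds also hold for each family alone, with the paths $j>n$ moving only in the purple rows. Purple weights couple only paths that enter the same vertex from below. Hence the families are independent:
$$\mathcal L_\lambda(X;Y)=\mathcal L_\eta(\varnothing;Y)\,\mathcal L_{m+\tau}(X;Y).\tag{7}$$

*Step 2: entering from the left.* Now use $n$ paths of each colour and columns $0,1,\dots$. Call a white row with left label $1$ a *source row*. Let $\mathcal Z$ be the partition function with empty bottom, source rows $x_1,\dots,x_n$, then the purple rows, and top $m+\tau$. Let $\mathcal Z_0$ be the same without the purple rows.

Suppose columns $<c$ are empty just above the source rows. By downward induction on $j$, using $I+J\le1$, the paths entering row $j$ run horizontally to column $c+n-j$. Each vertex they pass has weight $\xi_j=x_j^kt^{\binom k2}$.

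White weights depend on $I,J$ only through $I+J$. So the rest of the lattice agrees with the usual one in which path $j$ starts in column $c+n-j$ and is forced upward to row $j$. Taking $c=0$ and $c=m$ gives
$$\mathcal Z=\mathcal L_{m+\tau}(X;Y)\prod_j\xi_j^{\,n-j},\qquad \mathcal Z_0=\mathcal L_\tau(X)\prod_j\xi_j^{\,m+n-j}.\tag{8}$$

*Step 3: exchanging rows.* Move the purple rows of $\mathcal Z$ to the bottom, lowest first. At each exchange, the edge above the two rows in column $0$ is empty. Indeed, either the next row is a source row, or fewer than $m$ purple rows separate that edge from the top, whose first $m$ columns are empty.

Apply the train argument to the rows $x_i,y_j$ with $(I_1,J_1)=(0,1)$. The purple condition $J\le K$ in column $0$ forces $I_2=0$. The exchange therefore multiplies the partition function by
$$R'(0,1,0,1)=\xi_i\Big/\prod_{l=0}^{k-1}(t^lx_i+y_j).$$
Once at the bottom, the purple rows are empty and have weight $1$, so we have reached $\mathcal Z_0$. By (8),
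$$\mathcal L_{m+\tau}(X;Y)=\mathcal L_\tau(X)\prod_{l,i,j}(t^lx_i+y_j).$$
Combining this with (6) and (7) finishes the proof. ∎

## References

Theorem and section numbers refer to the arXiv versions.

- **[ABW]** A. Aggarwal, A. Borodin, M. Wheeler, *Colored fermionic vertex models and symmetric functions*, Commun. Amer. Math. Soc. 3 (2023). arXiv:2101.01605.
- **[BBBG]** B. Brubaker, V. Buciumas, D. Bump, H. P. A. Gustafsson, *Colored vertex models and Iwahori Whittaker functions*. arXiv:1906.04140.
- **[CFYZZ]** M. J. Curran, C. Frechette, C. Yost-Wolff, S. W. Zhang, V. Zhang, *A lattice model for super LLT polynomials*, Combinatorial Theory (2023). arXiv:2110.07597.
- **[CGKM]** S. Corteel, A. Gitlin, D. Keating, J. Meza, *A vertex model for LLT polynomials*, Int. Math. Res. Not. (2022). arXiv:2012.02376.
- **[GK]** A. Gitlin, D. Keating, *A vertex model for supersymmetric LLT polynomials*, Ann. Inst. Henri Poincaré D 11 (2024), 571–640. arXiv:2110.10273.
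- **[HHLRU]** J. Haglund, M. Haiman, N. Loehr, J. B. Remmel, A. Ulyanov, *A combinatorial formula for the character of the diagonal coinvariants*, Duke Math. J. 126 (2005). arXiv:math/0310424.
- **[La1]** T. Lam, *Ribbon tableaux and the Heisenberg algebra*, Math. Z. 250 (2005). arXiv:math/0310250.
- **[La2]** T. Lam, *Ribbon Schur operators*, European J. Combin. 29 (2008). arXiv:math/0409463.
- **[Mac]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- **[vL]** M. A. A. van Leeuwen, *Spin-preserving Knuth correspondences for ribbon tableaux*, Electron. J. Combin. 12 (2005). arXiv:math/0312020.
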